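\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bbr}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erg}{erg}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Emergent synchronization and incoherence of identical Kuramoto oscillators on almost complete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study identical Kuramoto oscillators on dense digraphs. On an undirected graph the model is a gradient flow, and almost every solution is known to synchronize once each oscillator is linked to more than three quarters of the others. On a digraph the potential is lost, and the question is whether some density short of completeness still forces synchronization. We show that none does. For every $\delta>0$ we construct digraphs in which each vertex misses at most a fraction $\delta$ of its incoming and of its outgoing arcs, and on which the order parameter tends to zero for an open set of initial data. Thus the critical connectivity of digraphs equals one. We also prove that, on every digraph of this density, almost every solution either synchronizes exponentially or keeps its order parameter at most $2\delta$ forever. In the absence of a potential we work with state-transition matrices, through their ergodicity coefficients in the synchronous regime and their exterior powers in the incoherent one.
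\end{abstract}

\noindent\textbf{Keywords:} Critical connectivity, digraph, Floquet multipliers, Kuramoto model, scrambling matrices, state-transition matrices.

\noindent\textbf{AMS Subject Classification:} 34D06, 34C15, 34D45, 05C20.

\section{Introduction}\label{sec:1}

Fireflies, pacemaker cells and the generators of a power grid fall into a common rhythm, although each of them responds only to its neighbors. The Kuramoto model \cite{Ku} is the standard description of this effect (see \cite{DB} for a survey). We consider the case in which all oscillators have the same natural frequency. In a rotating frame, their phases $\Theta=(\theta_1,\dots,\theta_N)$ satisfy
\begin{equation}\label{A-1}
\frac{d\theta_i}{dt}=\frac1N\sum_{j=1}^N\chi_{ij}\sin(\theta_j-\theta_i),\qquad i=1,\dots,N.
\end{equation}
Here $\chi_{ij}=1$ if oscillator $i$ hears oscillator $j$, and $\chi_{ij}=0$ otherwise. The diagonal of $\chi$ does not enter \eqref{A-1}, and we put $\chi_{ii}=1$. Coherence is measured by the order parameter $R\in[0,1]$, defined by
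\[
Re^{\mathrm i\psi}:=\frac1N\sum_{j=1}^Ne^{\mathrm i\theta_j}.
\]

\begin{definition}\label{D1.1}
A solution \emph{synchronizes} if $\theta_i(t)-\theta_j(t)\to0$ modulo $2\pi$ for all $i,j$. A digraph is \emph{globally synchronizing} if the solution synchronizes for Lebesgue almost all initial data. It is \emph{$\delta$-dense} if every row and every column of $\chi$ contains at most $\delta N$ zeros.
\end{definition}

A basic question is how many links are needed to force synchronization. The \emph{critical connectivity} $\mu_c$ is the infimum of the numbers $\mu$ such that every undirected graph of minimum degree at least $\mu(N-1)$ is globally synchronizing. Taylor \cite{Ta} proved that $\mu_c<1$, Kassabov, Strogatz and Townsend \cite{KST} proved that $\mu_c\le3/4$, and recent preprints place $\mu_c$ between $11/16$ and $0.717$ (see Section \ref{sec:2.4}). These upper bounds rest on the symmetry $\chi_{ij}=\chi_{ji}$. It makes \eqref{A-1} a gradient flow and reduces the problem to a study of equilibria.

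Many interactions are not reciprocal. Define $\mu_c^{\to}$ in the same way for digraphs, with the degree bound imposed on both in-degrees and out-degrees. Clearly $\mu_c\le\mu_c^\to\le1$. To our knowledge, it has been open whether Taylor's theorem has a directed counterpart, that is, whether $\mu_c^\to<1$. The equilibria suggest that it has one: on a sufficiently dense digraph, every phase-locked state other than synchrony is linearly unstable (Remark \ref{R3.1}). Without a potential, however, solutions need not approach such states.

Dong, Ha and Kim \cite{DHK} met a similar obstacle in the thermomechanical Cucker--Smale model, where directed communication destroys the conservation of momentum. They treat the model as a linear system with time-dependent coefficients. Under an a priori assumption on the geometry of the solution, they estimate its state-transition matrices by a scalar shift, the Peano--Baker series and the ergodicity coefficient. A continuity argument then removes the assumption. We use their estimate of state-transition matrices in Section \ref{sec:3}, and the continuity argument in Section \ref{sec:4} resembles theirs.

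We obtain two results. The first is a dichotomy on every $\delta$-dense digraph with $\delta<1/2$ (Theorem \ref{T3.1}): almost every solution either synchronizes exponentially, at a rate independent of $N$, or satisfies
\[
R(t)\le2\delta\quad\text{for all }t\ge0.
\]
The second and main result is that the latter alternative cannot be discarded (Theorem \ref{T4.1}). For every $\delta>0$ there is a $\delta$-dense digraph on which $R(t)\to0$ for a nonempty open set of initial data. Hence
\[
\mu_c^{\to}=1.
\]
In our example, two antipodal pairs of large clusters turn slowly in opposite directions. The Jacobian is strongly unstable at every instant. Nevertheless, a number of very small clusters can be tuned so that the state-transition matrix over a full period has spectral radius less than one. This matrix is not stochastic, and we estimate its exterior powers.

Section \ref{sec:2} collects the matrix tools and reviews earlier work. Section \ref{sec:3} proves the dichotomy. Section \ref{sec:4} constructs the digraphs, and Section \ref{sec:5} lists some remaining questions. The linear stability result behind the construction is proved in Appendix \ref{App-A}.

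\medskip
\noindent\textbf{Notation}: We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the associated operator norm, and $\D(z):=\max_{i,j}|z_i-z_j|$. Inequalities between matrices are entrywise, except that $\preceq$ compares quadratic forms. The $k$-th exterior power of a matrix $\Phi$ is $\wedge^k\Phi$.

\section{Preliminaries}\label{sec:2}

This section contains the facts on digraphs and matrices used later, followed by an account of earlier results.

\subsection{Dense digraphs}
In a $\delta$-dense digraph with $N\ge2$, all in-degrees and out-degrees are at least $N-1-\delta N\ge(1-2\delta)(N-1)$. Counting zeros also gives, for all $i,j$,
\begin{equation}\label{B-1}
\sum_k\min\{\chi_{ik},\chi_{jk}\}\ge(1-2\delta)N,\qquad(\chi^2)_{ij}\ge(1-2\delta)N.
\end{equation}
In particular, the digraph is strongly connected when $\delta<1/2$.

\subsection{Scrambling matrices}
The \emph{ergodicity coefficient} of a nonnegative matrix $P$ is
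\[
\erg(P):=\min_{i,j}\sum_k\min\{P_{ik},P_{jk}\},
\]
and $P$ is \emph{scrambling} if $\erg(P)>0$. The coefficient is nondecreasing in the entries of $P$.

\begin{lemma}[\cite{Haj}; see also {\cite[Lemma 2.2]{DHK}}]\label{L2.1}
If $P$ is nonnegative with unit row sums, then $\D(Pz)\le(1-\erg(P))\D(z)$ for every real vector $z$.
\end{lemma}

\subsection{State-transition matrices}
Let $\Phi(t,s)$ be the state-transition matrix of $\dot z=A(t)z$. Adding a scalar matrix $c(t)I$ to $A(t)$ multiplies $\Phi(t,s)$ by $\exp\int_s^tc$. Together with the Peano--Baker series, this shift gives the following bound, which is used in \cite[Lemma 3.2]{DHK}:
\begin{equation}\label{B-2}
A(t)+I\ge A_0\ge0\ \text{ for all }t\quad\Longrightarrow\quad\Phi(t+1,t)\ge e^{-1}e^{A_0}.
\end{equation}
We also need a perturbation estimate.

\begin{lemma}\label{L2.2}
Let $\Phi$ and $\Psi$ be the state-transition matrices of $A(t)$ and $A(t)+E(t)$ on $[t_1,t_2]$, and let $\int_{t_1}^{t_2}\|E\|\,dt\le\gamma$.
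\begin{enumerate}
\item If $\|\Phi(t,s)\|\le C$ for $t_1\le s\le t\le t_2$, then $\|\Psi(t_2,t_1)-\Phi(t_2,t_1)\|\le C(e^{C\gamma}-1)$.
\item Suppose that $A(t)$ is diagonal, with first entry $p(t)\ge0$ and all other entries nonpositive. With $G:=\exp\int_{t_1}^{t_2}p$, we have for every $k\ge1$
\[
\|{\wedge^k}\Phi(t_2,t_1)\|\le G,\qquad\|{\wedge^k}\Psi(t_2,t_1)-{\wedge^k}\Phi(t_2,t_1)\|\le G(e^{k\gamma}-1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Iterating Duhamel's formula expands $\Psi$ in a series whose term of order $l$ in $E$ has norm at most $C^{l+1}\gamma^l/l!$.

(2) The matrix $\wedge^k\Psi$ is the state-transition matrix of $A^{[k]}+E^{[k]}$, where $X^{[k]}$ is the additive compound, that is, $X$ acting as a derivation on $\wedge^k$ (see \cite{Mu}). We have $\|E^{[k]}\|\le k\|E\|$. The matrix $A^{[k]}$ is diagonal, and its entries are sums of $k$ diagonal entries of $A$ with distinct indices. They are therefore at most $p$. After the shift by $-pI$, part (1) applies with $C=1$.
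\end{proof}

\subsection{Earlier results}\label{sec:2.4}
For undirected graphs, Taylor's bound $\mu_c\le0.9395$ \cite{Ta} was improved by Ling, Xu and Bandeira \cite{LXB}, Lu and Steinerberger \cite{LS}, and Kassabov, Strogatz and Townsend \cite{KST}. Lepsveridze and Zhang \cite{LZ} were the first to go below $3/4$, and O'Keeffe \cite{OK2} reports $\mu_c\le0.717$. Lower bounds come from dense graphs with stable non-synchronous equilibria \cite{WSG,TSS,Ca,OK1}, and they now exceed $11/16$. For digraphs with a spanning tree, synchronization is known for initial phases in an open half circle (see \cite{DB}). Rotating phase-locked states of asymmetric networks are studied in \cite{SWD}.

Several ingredients below have precedents. The use of $R$ as a Lyapunov function is classical for the complete graph; see, e.g., \cite{BCM}. Four-cluster configurations appear in \cite{TSS,KST}, and the passage from weighted to unweighted graphs appears in \cite{Ca}. Rotation driven by non-reciprocal coupling is a theme of \cite{FHLV}. The stabilization of a linear system by periodic coefficients is the subject of Brockett's problem \cite{Br}. In our setting the periodic coefficient is produced by the network itself.

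\section{Emergence of synchronization}\label{sec:3}

Throughout this section the digraph is $\delta$-dense with $\delta<1/2$. We first show that a solution whose order parameter exceeds $2\delta$ approaches a \emph{bipolar state}, that is, a state in which all phase differences are multiples of $\pi$. We then use scrambling matrices to analyze these states.

\subsection{Convergence to bipolar states}

\begin{lemma}\label{L3.1}
If $R(t_0)>2\delta$ for some $t_0$, then all phase differences converge to multiples of $\pi$.
\end{lemma}
\begin{proof}
While $R>0$, put $s_i:=\sin(\theta_i-\psi)$ and $\Delta:=\frac1N\sum_is_i^2$. Then
\[
\dot\theta_i=-Rs_i-\frac1N\sum_j(1-\chi_{ij})\sin(\theta_j-\theta_i),\qquad\dot R=-\frac1N\sum_is_i\dot\theta_i.
\]
Since $|s_i\sin(\theta_j-\theta_i)|\le|s_i|(|s_i|+|s_j|)\le\frac32s_i^2+\frac12s_j^2$, the row and column conditions give
\[
\dot R\ge(R-2\delta)\Delta.
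\]
Thus $R$ is nondecreasing after $t_0$, and $\Delta$ is integrable on $[t_0,\infty)$. Its derivative is bounded, because $|\dot\theta_i|\le1$ and $|\dot\psi|\le1/R$. Hence $\Delta\to0$, and by continuity each $\theta_i-\psi$ converges to a multiple of $\pi$.
\end{proof}

\begin{lemma}\label{L3.2}
At a non-synchronous bipolar state, the Jacobian of \eqref{A-1} has a positive eigenvalue.
\end{lemma}
\begin{proof}
After a rotation, $e^{\mathrm i\theta_j}=\nu_j\in\{\pm1\}$, where the vector $\nu$ is not constant. Put $A:=\chi/N$ and $\Lambda:=\diag(\nu_i(A\nu)_i)$. Conjugation by $\diag(\nu)$ turns the Jacobian into $A-\Lambda$, and $(A-\Lambda)\nu=0$.

We have $A-\Lambda+I\ge A$, so \eqref{B-1} and \eqref{B-2} show that all entries of $e^{A-\Lambda}$ are positive. By Perron's theorem, $A-\Lambda$ has a real eigenvalue $\rho$ with a positive eigenvector $h$. The matrix $P:=e^{-\rho}\diag(h)^{-1}e^{A-\Lambda}\diag(h)$ is scrambling and has unit row sums. The nonconstant vector $z=(\nu_i/h_i)$ satisfies $Pz=e^{-\rho}z$. Lemma \ref{L2.1} gives $e^{-\rho}\le1-\erg(P)<1$.
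\end{proof}

\subsection{A dichotomy}

\begin{theorem}\label{T3.1}
On a $\delta$-dense digraph with $\delta<1/2$, one of the following holds for almost all initial data.
\begin{enumerate}
\item[(i)] The solution synchronizes, and for suitable lifts of the phases and all large $t$,
\[
\D(\Theta(t+1))\le\Big(1-\frac{2(1-2\delta)}{\pi e}\Big)\D(\Theta(t)).
\]
\item[(ii)] $R(t)\le2\delta$ for all $t\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that (ii) fails. By Lemma \ref{L3.1}, the solution converges, modulo common rotations, to one of finitely many bipolar states. Rotations account only for a zero eigenvalue. So by Lemma \ref{L3.2}, each non-synchronous bipolar state is an equilibrium of the quotient flow with a positive eigenvalue. By the center-stable manifold theorem \cite{Sh}, the points converging to such an equilibrium lie in countably many submanifolds of positive codimension. They form a null set.

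Every remaining solution synchronizes, and we choose lifts with $\D(\Theta(t))\le\pi/2$ for large $t$. Then $\dot\Theta=A(t)\Theta$, where $A(t)$ has zero row sums and off-diagonal entries
\[
\frac{\chi_{ij}}N\,\frac{\sin(\theta_j-\theta_i)}{\theta_j-\theta_i}\in\Big[\frac{2\chi_{ij}}{\pi N},\frac1N\Big].
\]
Hence $A(t)+I\ge\frac2{\pi N}\chi$. By \eqref{B-2}, $\Phi(t+1,t)\ge\frac2{\pi eN}\chi$, and this state-transition matrix has unit row sums. Now (i) follows from \eqref{B-1} and Lemma \ref{L2.1}.
\end{proof}

\begin{remark}\label{R3.1}
Let $\delta<1/32$ and $R\le2\delta$. The Jacobian of \eqref{A-1} differs from the matrix $\frac1N(\cos(\theta_j-\theta_i))$ by at most $R+2\delta\le4\delta$ in norm. The latter matrix is positive semidefinite, with trace one and rank at most two. Each component of the union of the discs of radius $4\delta$ about its eigenvalues contains an eigenvalue of the Jacobian. The Jacobian therefore has an eigenvalue of real part at least $\frac12-12\delta>\frac18$.

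Together with Lemmas \ref{L3.1} and \ref{L3.2}, this shows that every non-synchronous phase-locked state is linearly unstable. It also shows that alternative (ii) can hold only along solutions whose Jacobian is unstable at all times.
\end{remark}

\section{Emergence of incoherence}\label{sec:4}

We now show that alternative (ii) can hold on an open set. The construction has three stages.
\begin{itemize}
\item We find a weighted network with a rotating solution that is linearly stable against perturbations of its antipodal symmetry.
\item We replace the weighted network by a $\delta$-dense digraph.
\item We prove exponential decay under an a priori condition on the shape of the configuration, and then verify this condition.
\end{itemize}
Fix $\delta\in(0,1/2)$, a rational number $\eps\in(0,\delta/50]$ and an integer $n\ge1/\eps$.

\subsection{A weighted network with two rotors}
There are two \emph{heavy} types $a,b$ and $n$ \emph{light} types $j=1,\dots,n$. A \emph{class} is a triple $c=(r,s,k)$, where $r,s\in\{\pm1\}$ and $k$ is a type. The classes with a given $r$ form a \emph{rotor}, and $s$ labels its two ends.

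The parameters are a number $m>0$ and real numbers $B_{kl},C_{kl}$, where $k$ is any type and $l\in\{a,b\}$. Put $M_a=M_b=\frac12$ and $M_j=m$. For $c=(r,s,k)$ and $c'=(r',s',l)$, define masses and weights by
\[
m_c:=\frac{M_k}4,\qquad
w_{cc'}:=\begin{cases}1+4(C_{kl}+ss'B_{kl}),&r'=r\text{ and }l\in\{a,b\},\\1,&\text{otherwise}.\end{cases}
\]
We consider the system
\begin{equation}\label{D-1}
\dot\theta_c=\sum_{c'}m_{c'}w_{cc'}\sin(\theta_{c'}-\theta_c).
\end{equation}
Let $\Sigma$ be the affine space of configurations of the form
\[
\theta_{(r,s,k)}=r\varphi_{r,k}+\frac{1-s}2\,\pi .
\]
Call a vector \emph{even} if it does not depend on $s$, and \emph{odd} if it has the form $(s\,x_{r,k})$. The even vectors are those tangent to $\Sigma$.

\begin{lemma}\label{L4.1}
The space $\Sigma$ is invariant under \eqref{D-1}, and on it
\begin{equation}\label{D-2}
\dot\varphi_{r,k}=\sum_{l=a,b}B_{kl}\sin(\varphi_{r,l}-\varphi_{r,k}).
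\end{equation}
At a point of $\Sigma$, the Jacobian preserves the even vectors and the odd vectors. On the odd vectors it acts by the matrix $\A(\varphi)$ given by
\begin{equation}\label{D-3}
\begin{aligned}
(\A(\varphi)x)_{r,k}={}&\frac12\sum_{r',l}M_l\cos(r'\varphi_{r',l}-r\varphi_{r,k})\,x_{r',l}\\
&+\sum_{l=a,b}C_{kl}\cos(\varphi_{r,l}-\varphi_{r,k})\,x_{r,l}-\lambda_{r,k}\,x_{r,k},
\end{aligned}
\end{equation}
where
\[
\lambda_{r,k}:=\sum_{c'}m_{c'}w_{cc'}\cos(\theta_{c'}-\theta_c)=\sum_{l=a,b}B_{kl}\cos(\varphi_{r,l}-\varphi_{r,k}).
\]
\end{lemma}
\begin{proof}
On $\Sigma$ we have $e^{\mathrm i(\theta_{c'}-\theta_c)}=ss'e^{\mathrm i(r'\varphi_{r',l}-r\varphi_{r,k})}$. In \eqref{D-1}, in $\lambda_{r,k}$, and in the action of the Jacobian on an even vector, summation over $s'$ therefore cancels all terms except those containing $B$. For an odd vector there is an extra factor $s'$ in the coupling terms. The sum then cancels the terms containing $B$ and doubles the others. Since the heavy classes have mass $1/8$, the formulas follow.
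\end{proof}

\subsection{A linearly stable rotating solution}
For a small angle $\sigma>0$ and $\kappa\in[0,2\eps]^n$, set $\omega:=\eps\sin2\sigma$ and
\begin{equation}\label{D-4}
\begin{gathered}
B_{ab}=-\eps,\qquad B_{ba}=\eps,\qquad B_{aa}=2\eps+\eps\cos2\sigma,\qquad B_{bb}=2\eps-\eps\cos2\sigma,\\
B_{ja}=\frac{\eps+j\omega}{2\cos\sigma}+\eps\cos\sigma,\qquad B_{jb}=\frac{\eps+j\omega}{2\cos\sigma}-\eps\cos\sigma,\\
C_{aa}=C_{bb}=-\frac\eps2,\qquad C_{ab}=C_{ba}=\frac{\eps}{2\cos2\sigma},\qquad C_{ja}=C_{jb}=-\frac{\kappa_j}{2\cos\sigma}.
\end{gathered}
\end{equation}
For small $\sigma$ we have $|B_{kl}|\le3\eps$ and $|C_{kl}|\le2\eps$, so $|w_{cc'}-1|\le20\eps$. Put $\sigma_a=\sigma$, $\sigma_b=-\sigma$ and $\sigma_j=0$. Substitution in \eqref{D-2} shows that
\begin{equation}\label{D-5}
\varphi_{r,k}(t)=\alpha_k(t):=\omega t+\sigma_k
\end{equation}
is a solution. Thus type $b$ chases type $a$, which runs away, and the two rotors turn in opposite directions. Along this solution, $\lambda_{r,k}$ equals the constant $\lambda_k$, where
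\[
\lambda_a=\lambda_b=2\eps,\qquad\lambda_j=\eps+j\omega .
\]

The system $\dot x=\A(\varphi(t))x$ along \eqref{D-5} splits into two parts. Vectors of the form $x_{r,k}=rx_k$ obey
\begin{equation}\label{D-6}
\dot x_k=\sin\alpha_k\sum_lM_l\sin\alpha_l\;x_l+\sum_{l=a,b}C_{kl}\cos(\sigma_l-\sigma_k)\,x_l-\lambda_kx_k .
\end{equation}
Vectors of the form $x_{r,k}=x_k$ obey the same system with $\cos\alpha$ in place of $\sin\alpha$, which is a time translate of \eqref{D-6}. Both systems have period $T:=\pi/\omega$.

\begin{proposition}\label{P4.1}
For every sufficiently small $\sigma>0$, there are $m>0$ and $\kappa\in[0,2\eps]^n$ such that all Floquet multipliers of \eqref{D-6} have modulus less than one.
\end{proposition}
\begin{proof}
See Appendix \ref{App-A}.
\end{proof}

\begin{remark}
The mechanism is as follows. Without light classes, $x_a+x_b$ grows at a rate close to $\sin^2\omega t-2\eps$. Near the times when $\sin\omega t=0$, it briefly decays faster than the light variables. The light classes, although exponentially small, then act as a memory. They record this variable before the decay and feed it back afterwards. The numbers $\kappa_j$ make the feedback cancel it, with enough precision to offset the next period of growth.
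\end{remark}

Fix $\sigma,m,\kappa$ as in Proposition \ref{P4.1}, and call \eqref{D-4} and $m$ the \emph{reference parameters}. Let $\A_*(\tau)$ be the matrix \eqref{D-3} at $\varphi_{r,k}=\tau+\sigma_k$. The state-transition matrix $\Phi$ of $\A_*(\omega t)$ decays exponentially. Hence $H(\omega t):=\int_t^\infty\Phi(t',t)^\top\Phi(t',t)\,dt'$ defines a smooth, $\pi$-periodic, positive definite matrix $H(\tau)$ with
\begin{equation}\label{D-7}
\omega H'+\A_*^\top H+H\A_*=-I .
\end{equation}

\subsection{Realization by a dense digraph}
We first pass to rational parameters, always keeping $B_{ab}=-\eps$ and $B_{ba}=\eps$. Introduce the variables
\[
\phi_r:=\tfrac12(\varphi_{r,a}+\varphi_{r,b}),\qquad\tau:=\tfrac12(\phi_{1}+\phi_{-1}),\qquad\eta_{r,k}:=\varphi_{r,k}-\phi_r-\sigma_k .
\]
Note that $\eta_{r,b}=-\eta_{r,a}$. The matrix $\A(\varphi)$ depends only on $(\tau,\eta)$, and it is $\pi$-periodic in $\tau$. By \eqref{D-2}, on $\Sigma$ we have
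\begin{equation}\label{D-8}
\dot\eta_{r,a}=0,\qquad\dot\tau=\Omega(\eta):=\frac\eps2\sum_r\sin(2\sigma+2\eta_{r,a}),\qquad\dot\eta_{r,j}=F_j(\eta_{r,a},\eta_{r,j}),
\end{equation}
where $F_j$ is smooth in its arguments and in the parameters. For the reference parameters,
\[
F_j(0,y)=-\lambda_j\sin y-\omega(1-\cos y).
\]

\begin{lemma}\label{L4.2}
There are numbers $0<\eta_1\le\eta_0$ and rational parameters, with $|w_{cc'}-1|\le21\eps$, such that the following hold on the region
\[
\mathcal R:=\{\varphi:\ |\eta_{r,a}|\le\eta_1,\ |\eta_{r,j}|\le\eta_0\ \text{ for all }r,j\}.
\]
\begin{enumerate}
\item[(a)] $\Omega H'+\A^\top H+H\A\preceq-\frac12I$ and $\Omega\ge\omega/2$.
\item[(b)] $\lambda_{r,k}\ge\eps/2$ for all $r,k$.
\item[(c)] $F_j(\eta_{r,a},\eta_0)<0<F_j(\eta_{r,a},-\eta_0)$ for all $r,j$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $\eta=0$ and the reference parameters, (a) and (b) hold with room to spare, by \eqref{D-7}. By periodicity in $\tau$, they persist when $\eta$ and the change of parameters are at most some $\eta_0>0$ in each component. Decrease $\eta_0$ so that (c) holds for $\eta_{r,a}=0$ and the reference parameters. Then (c) persists when $|\eta_{r,a}|$ and the change of parameters are at most some $\eta_1\le\eta_0$. Choose rational parameters in this range, close enough to the reference ones that $|w_{cc'}-1|\le21\eps$.
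\end{proof}

From now on we use these parameters. Put $\bar w:=1+21\eps$ and $d_{cc'}:=w_{cc'}/\bar w\in[1-42\eps,1]$. Choose a positive integer $q$ such that all $qm_c$ are integers, and let $L$ be a large integer such that all $d_{cc'}L$ are integers. Choose sets $\mathcal S_{cc'}\subset\mathbb Z_L$ with
\begin{equation}\label{D-9}
|\mathcal S_{cc'}|=d_{cc'}L,\qquad\Big|\sum_{y\in\mathcal S_{cc'}}e^{2\pi\mathrm i\ell y/L}\Big|\le L^{2/3}\quad(\ell=1,\dots,L-1).
\end{equation}
Such sets exist for large $L$. Indeed, for a uniformly random set of the given size, Hoeffding's inequality for sampling without replacement \cite{Ho} bounds the probability of failure for each $\ell$ by $4\exp(-L^{1/3}/8)$.

We now define the digraph. Class $c$ consists of $qm_c$ disjoint copies of $\mathbb Z_L$. A vertex with label $y$ in class $c$ hears a vertex with label $y'$ in class $c'$ if and only if $y'-y\in\mathcal S_{cc'}$. Each row and each column of $\chi$ has at most $42\eps N\le\delta N$ zeros, so the digraph is $\delta$-dense. Loops do not affect the flow, and we leave them as defined here. After a constant rescaling of time, \eqref{A-1} becomes
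\begin{equation}\label{D-10}
\dot\theta_i=\frac{\bar w}{qL}\sum_j\chi_{ij}\sin(\theta_j-\theta_i).
\end{equation}
On configurations that are constant on classes, this is exactly \eqref{D-1}.

Every $\Theta\in\bbr^N$ is uniquely the sum of a point of $\Sigma$ with coordinates $\varphi$, an odd vector with coordinates $x$, and a vector $z$ whose sum over each class is zero. We write $\xi:=(x,z)$.

\begin{lemma}\label{L4.3}
Let $L$ be sufficiently large. In the coordinates $(\varphi,\xi)$, system \eqref{D-10} consists of \eqref{D-2} with an error $O(|\xi|^2)$, together with
\[
\dot x=\A(\varphi)x+O(|\xi|^2),\qquad\dot z=\mathcal J(\varphi)z+O(|\xi|^2),
\]
where $\langle\mathcal J(\varphi)z,z\rangle\le-\frac\eps4|z|^2$ for $\varphi\in\mathcal R$. The error terms are uniform in $\varphi$.
\end{lemma}
\begin{proof}
Write $\chi=\bar\chi+\chi^\circ$, where $\bar\chi_{ij}=d_{cc'}$ for $i$ in class $c$ and $j$ in class $c'$. Each $L\times L$ block of $\chi^\circ$ is circulant and has zero row and column sums. By \eqref{D-9}, its norm is at most $L^{2/3}$.

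At a point of $\Sigma$, the Jacobian of \eqref{D-10} has entries
\[
\frac{\bar w}{qL}(\bar\chi_{ij}+\chi^\circ_{ij})\cos(\theta_j-\theta_i)-\lambda_{r,k}\mathbf 1_{i=j},
\]
where $(r,s,k)$ is the class of $i$. The cosines are constant on each pair of classes. So the part containing $\bar\chi$ annihilates the vectors $z$ and takes values in the class-constant vectors. The part containing $\chi^\circ$ annihilates the class-constant vectors and takes values in the vectors $z$. Its norm is at most $\bar w(\sum_cm_c)L^{-1/3}$, which is less than $\eps/4$ for large $L$.

By Lemma \ref{L4.1}, the Jacobian is therefore block diagonal with respect to $(\varphi,x,z)$, and Lemma \ref{L4.2}(b) gives the bound on $\mathcal J$. The vector field has bounded second derivatives, so Taylor's formula in $\xi$ completes the proof.
\end{proof}

\subsection{A priori decay}
Fix $L$ as in Lemma \ref{L4.3}. The constants below may depend on the digraph.

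\begin{proposition}\label{P4.2}
There are $c_1,c_2,\xi_0>0$ with the following property. If $|\xi(0)|<\xi_0$ and the a priori condition
\begin{equation}\label{D-11}
\varphi(t)\in\mathcal R\quad\text{for }0\le t\le t_1
\end{equation}
holds, then $|\xi(t)|\le c_1e^{-c_2t}|\xi(0)|$ for $0\le t\le t_1$.
\end{proposition}
\begin{proof}
The function $V:=x^\top H(\tau)x+|z|^2$ is comparable to $|\xi|^2$. Under \eqref{D-11}, Lemmas \ref{L4.2}(a) and \ref{L4.3} give, for $|\xi|\le1$,
\[
\dot V\le-\tfrac12|x|^2-\tfrac\eps2|z|^2+O(|\xi|^3).
\]
Hence $\dot V\le-2c_2V$ for some $c_2>0$ whenever $V$ is below a fixed positive level. If $\xi_0$ is small, then $V$ starts below this level and stays there.
\end{proof}

\subsection{Failure of global synchronization}

\begin{theorem}\label{T4.1}
For every $\delta\in(0,1/2)$ there are $\delta$-dense digraphs, with arbitrarily many vertices, that have the following property. For all initial data in a nonempty open set, the solution of \eqref{A-1} satisfies $R(t)\to0$ exponentially, and some phase differences grow linearly in time. In particular, these digraphs are not globally synchronizing, and
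\[
\mu_c^\to=1 .
\]
\end{theorem}
\begin{proof}
Take the digraph constructed above, and consider the open set of initial data with
\[
|\eta_{r,a}(0)|<\eta_1/2,\qquad|\eta_{r,j}(0)|<\eta_0,\qquad|\xi(0)|<\xi_0 .
\]
We claim that \eqref{D-11} holds for all $t_1$, provided that $\xi_0$ is small enough. Otherwise, let $t_1$ be the first time at which $\varphi$ reaches the boundary of $\mathcal R$. By \eqref{D-8}, Lemma \ref{L4.3} and Proposition \ref{P4.2},
\[
|\eta_{r,a}(t_1)|\le\frac{\eta_1}2+O\Big(\int_0^{t_1}|\xi|^2dt\Big)\le\frac{\eta_1}2+O(\xi_0^2)<\eta_1 .
\]
Thus $\eta_{r,j}(t_1)=\pm\eta_0$ for some $r,j$. At this time
\[
\pm\dot\eta_{r,j}=\pm F_j(\eta_{r,a},\pm\eta_0)+O(\xi_0^2)<0,
\]
by Lemma \ref{L4.2}(c) and compactness. This is impossible at a first hitting time, and the claim follows.

Consequently $\xi(t)\to0$ exponentially. The classes $(r,1,k)$ and $(r,-1,k)$ have the same size, so $R=0$ on $\Sigma$, and hence $R(t)=O(|\xi(t)|)$. Moreover, $\dot\tau\ge\omega/2-O(|\xi|^2)$, and phase differences between the two rotors equal $\pm2\tau+O(1)$. Finally, all degrees are at least $(1-2\delta)(N-1)$, and $\delta$ is arbitrary.
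\end{proof}

\begin{remark}
The proof also works with $\bar\chi$ in place of $\chi$. Thus global synchronization can fail on a complete network whose asymmetric weights all lie in $[1-\delta,1]$.
\end{remark}

\section{Conclusion}\label{sec:5}

We have shown that the density threshold for global synchronization of identical Kuramoto oscillators has no counterpart on digraphs. A high density still synchronizes almost every solution that ever becomes slightly coherent, and it destabilizes every other phase-locked state. It does not exclude an attracting incoherent motion.

Several questions remain. Our digraphs are very large, and they are obtained from a fixed point theorem. We do not know the smallest size at which a $\delta$-dense digraph can fail to synchronize. We also have no useful lower bound on the measure of the incoherent basin. Finally, our digraphs are not required to be regular, and it would be interesting to know whether regularity restores a threshold.

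\appendix
\section{Proof of Proposition \ref{P4.1}}\label{App-A}

We let $\sigma\to0$, so that $\omega\to0$ and $\sigma=O(\omega)$. All estimates are uniform in $t$ and in $\kappa\in[0,2\eps]^n$, with constants depending only on $\eps$ and $n$. Put
\[
g(t):=\sin^2\omega t,\qquad p(t):=g(t)-\eps .
\]

\medskip\noindent$\bullet$ Step A (Choice of $m$).
Let $\Pi(\tau):=\int_0^\tau(\sin^2\tau'-\eps)\,d\tau'$ and $\tau_*:=\arcsin\sqrt\eps$. The odd function $\Pi$ has exactly one zero $\tau_0$ in $(0,\pi/2)$, and $\tau_0>\tau_*$. It is positive on $(-\tau_0,0)$, where it attains its maximum only at $-\tau_*$. Set
\[
t_0:=\frac{\tau_0}\omega,\qquad\Gamma:=\int_{-t_0}^0e^{\Pi(\omega t)/\omega}dt,\qquad h(t):=\Gamma^{-1}e^{\Pi(\omega t)/\omega}.
\]
Then $\Gamma$ is exponentially large in $1/\omega$, and $h\le\Gamma^{-1}$ on $[0,t_0]$. By Laplace's method, for every continuous function $f$,
\begin{equation}\label{E-1}
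\int_{-t_0}^0f(\omega t)h(t)\,dt\longrightarrow f(-\tau_*).
\end{equation}

Put $\zeta_j:=e^{-j\pi}$. For $\beta\in\bbr^n$, define the polynomial
\[
Q_\beta(\zeta):=\prod_{j=1}^n(\zeta-\zeta_j)+\zeta\sum_{j=1}^n\beta_j\prod_{i\ne j}(\zeta-\zeta_i).
\]
The products $\prod_{i\ne j}(\zeta-\zeta_i)$ form a basis of the polynomials of degree less than $n$. Hence the coefficients of $\zeta,\dots,\zeta^n$ in $Q_\beta$ are an invertible affine function of $\beta$. Let $\beta^*$ be its zero. Fix $K>0$ with $K\eps^2e^{-2j\tau_*}>|\beta^*_j|$ for all $j$, and set
\[
m:=K\Gamma^{-2},\qquad\beta_j(\kappa):=K\eps(\eps-\kappa_j)e^{-2j\tau_*}.
\]
Then $\beta(\kappa^*)=\beta^*$ for an interior point $\kappa^*$ of $[0,2\eps]^n$.

\medskip\noindent$\bullet$ Step B (Normal form).
In \eqref{D-6}, put
\[
u:=e^{\eps t}\,\frac{x_a+x_b}2,\qquad y:=e^{\eps t}\,\frac{x_a-x_b}2,\qquad v_j:=e^{\eps t}\,\frac{x_j}\Gamma .
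\]
With $Y:=u\cos\sigma\sin\omega t+y\sin\sigma\cos\omega t+K\Gamma^{-1}\sin\omega t\sum_jv_j$, the system becomes
\[
\begin{gathered}
\dot u=Y\cos\sigma\sin\omega t-\eps u,\qquad\dot y=Y\sin\sigma\cos\omega t-2\eps y,\\
\dot v_j=\Gamma^{-1}(Y\sin\omega t-\kappa_ju)-j\omega v_j .
\end{gathered}
\]
Its $(u,y)$ block is
\[
\begin{pmatrix}p&0\\0&-2\eps\end{pmatrix}+\sigma\sin\omega t\cos\omega t\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(\omega^2).
\]
To remove the middle term, make the $T$-periodic substitution
\[
u=\hat u-\varrho\hat y,\qquad y=\hat y+\varrho\hat u,\qquad\varrho:=\frac{\sigma\sin\omega t\cos\omega t}{g+\eps}.
\]
Here $\varrho=O(\omega)$ and $\dot\varrho=O(\omega^2)$. To first order, the substitution adds $-\varrho(p+2\eps)=-\varrho(g+\eps)$ to both off-diagonal entries, which cancels them. Dropping the hats, we obtain the system
\begin{equation}\label{E-2}
\dot u=pu+K\Gamma^{-1}g\sum_jv_j,\qquad\dot y=-2\eps y,\qquad\dot v_j=-j\omega v_j+\Gamma^{-1}(g-\kappa_j)u,
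\end{equation}
with an additional coefficient matrix which, in the blocks $(u,y)$ and $v$, has the form
\begin{equation}\label{E-3}
\begin{pmatrix}O(\omega^2)&O(\omega\Gamma^{-1})\\O(\omega\Gamma^{-1})&O(\Gamma^{-2})\end{pmatrix}.
\end{equation}
Let $\Phi_1$ and $\Phi_2$ be the state-transition matrices of this full system over $[-t_0,t_0]$ and $[t_0,T-t_0]$, respectively. The Floquet multipliers of \eqref{D-6} are $e^{-\eps T}$ times the eigenvalues of $\Phi_2\Phi_1$.

\medskip\noindent$\bullet$ Step C (The first window).
On $[-t_0,t_0]$, put $(\tilde u,\tilde y):=e^{-\Pi(\omega t)/\omega}(u,y)$. These variables agree with $(u,y)$ at both endpoints. Since $\Pi$ is odd, \eqref{E-2} becomes
\[
\dot{\tilde u}=Kh(-t)\,g\sum_jv_j,\qquad\dot{\tilde y}=-(g+\eps)\tilde y,\qquad\dot v_j=-j\omega v_j+h(t)(g-\kappa_j)\tilde u .
\]
The off-diagonal blocks of \eqref{E-3} become $O(\omega h(-t))$ and $O(\omega h(t))$. The window has length $O(1/\omega)$, and $h$ has bounded integral over it. Hence the whole error matrix has integral $O(\omega)$ in norm. The same is true of the term containing $h(-t)$ for $t<0$ and of the term containing $h(t)$ for $t>0$, because these are $O(\Gamma^{-1})$.

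Discard all these terms. The remaining coefficient matrix is a nonpositive diagonal matrix plus a matrix whose norm has bounded integral. Its state-transition matrices are therefore uniformly bounded. By Lemma \ref{L2.2}(1), discarding the terms changes $\Phi_1$ by $O(\omega)$.

The remaining system is triangular on each half of the window. Let $(u,y,v)$ be the data at $t=-t_0$. On the first half, $\tilde u$ is constant. By \eqref{E-1} and $\sin^2\tau_*=\eps$, the value of $v_j$ at $t=0$ tends to
\[
v_j^0:=e^{-j\tau_0}v_j+e^{-j\tau_*}(\eps-\kappa_j)u .
\]
On the second half, $v_j$ decays freely, and by \eqref{E-1} the increment of $\tilde u$ tends to $K\eps\sum_je^{-j\tau_*}v_j^0$. The variable $\tilde y$ is multiplied by a factor tending to zero. Hence $\Phi_1$ converges to the matrix $\Phi_1^0$ of the map
\begin{equation}\label{E-4}
\begin{aligned}
u&\mapsto\Big(1+\sum_j\beta_j\Big)u+K\eps\sum_je^{-j(\tau_*+\tau_0)}v_j,\qquad y\mapsto0,\\
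v_j&\mapsto e^{-j(\tau_*+\tau_0)}(\eps-\kappa_j)u+e^{-2j\tau_0}v_j,
\end{aligned}
\end{equation}
where $\beta=\beta(\kappa)$.

\medskip\noindent$\bullet$ Step D (The second window and the characteristic polynomial).
On $[t_0,T-t_0]$ we have $p>0$. The diagonal part of \eqref{E-2} has the state-transition matrix
\[
\Phi_2^0=\diag\big(G,\ e^{-2\eps(T-2t_0)},\ (e^{-j(\pi-2\tau_0)})_{j=1}^n\big),\qquad G:=e^{(1/2-\eps)T}.
\]
Here we used $\int_{-t_0}^{t_0}p=0$. All other terms of \eqref{E-2} and \eqref{E-3} have integral $O(\omega)$ in norm. Lemma \ref{L2.2}(2) gives, for every $k\ge1$,
\[
\|{\wedge^k}\Phi_2^0\|\le G,\qquad\|{\wedge^k}\Phi_2-{\wedge^k}\Phi_2^0\|=O(\omega G).
\]
Up to sign, the coefficients of $\det(\zeta I-\Phi_2\Phi_1)$ are the traces of $(\wedge^k\Phi_2)(\wedge^k\Phi_1)$. Together with Step C, this shows that
\[
G^{-1}\big[\det(\zeta I-\Phi_2\Phi_1)-\det(\zeta I-\Phi_2^0\Phi_1^0)\big]\longrightarrow0
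\]
coefficientwise.

By \eqref{E-4}, the row and the column of $y$ in $\Phi_2^0\Phi_1^0$ vanish. The $(u,u)$ entry is $G(1+\sum_j\beta_j)$, and the $v$ block is $\diag(\zeta_j)$. The product of the $(u,v_j)$ and $(v_j,u)$ entries is $G\beta_j\zeta_j$. Therefore
\[
\begin{aligned}
\det(\zeta I-\Phi_2^0\Phi_1^0)&=\zeta\prod_j(\zeta-\zeta_j)\Big[\zeta-G\Big(1+\sum_j\beta_j\Big)-\sum_j\frac{G\beta_j\zeta_j}{\zeta-\zeta_j}\Big]\\
&=\zeta^2\prod_j(\zeta-\zeta_j)-G\,\zeta\,Q_\beta(\zeta).
\end{aligned}
\]
Since $G\to\infty$, we conclude that, coefficientwise and uniformly in $\kappa$,
\begin{equation}\label{E-5}
G^{-1}\det(\zeta I-\Phi_2\Phi_1)\longrightarrow-\zeta\,Q_{\beta(\kappa)}(\zeta).
\end{equation}

\medskip\noindent$\bullet$ Step E (Choice of $\kappa$).
Let $\mathcal F_\omega(\kappa)\in\bbr^n$ be the vector of coefficients of $\zeta^2,\dots,\zeta^{n+1}$ on the left of \eqref{E-5}. It is continuous in $\kappa$. By \eqref{E-5} and Step A, it converges uniformly to $\mathsf M(\kappa-\kappa^*)$, where $\mathsf M$ is an invertible matrix. Since $\kappa^*$ is an interior point, for small $\omega$ the map $\kappa\mapsto\kappa-\mathsf M^{-1}\mathcal F_\omega(\kappa)$ sends $[0,2\eps]^n$ into itself. Brouwer's theorem gives a point $\kappa$ with $\mathcal F_\omega(\kappa)=0$. For this $\kappa$, \eqref{E-5} yields
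\[
\det(\zeta I-\Phi_2\Phi_1)=\zeta^{n+2}+a_1\zeta+a_0,\qquad|a_0|+|a_1|=O(G).
\]
Every root satisfies $|\zeta|\le1$ or $|\zeta|^{n+1}\le|a_0|+|a_1|$. Since $G\le e^{T/2}$ and $n+1>1/\eps$, all roots are $O(e^{\eps T/2})$. The Floquet multipliers of \eqref{D-6} are therefore $O(e^{-\eps T/2})$, and their moduli are less than one for small $\sigma$. \qed

\begin{thebibliography}{99}
\bibitem{BCM} D. Benedetto, E. Caglioti and U. Montemagno, On the complete phase synchronization for the Kuramoto model in the mean-field limit, \emph{Commun. Math. Sci.} 13 (2015) 1775--1786.
\bibitem{Br} R. Brockett, A stabilization problem, in \emph{Open Problems in Mathematical Systems and Control Theory} (Springer, 1999) 75--78.
\bibitem{Ca} E. A. Canale, From weighted to unweighted graphs in synchronizing graph theory, preprint (2022).
\bibitem{DHK} J.-G. Dong, S.-Y. Ha and D. Kim, Emergent behaviors of continuous and discrete thermomechanical Cucker--Smale models on general digraphs, arXiv preprint (December 2018).
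\bibitem{DB} F. D\"orfler and F. Bullo, Synchronization in complex networks of phase oscillators: A survey, \emph{Automatica} 50 (2014) 1539--1564.
\bibitem{FHLV} M. Fruchart, R. Hanai, P. B. Littlewood and V. Vitelli, Non-reciprocal phase transitions, \emph{Nature} 592 (2021) 363--369.
\bibitem{Haj} J. Hajnal, Weak ergodicity in non-homogeneous Markov chains, \emph{Proc. Cambridge Philos. Soc.} 54 (1958) 233--246.
\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963) 13--30.
\bibitem{KST} M. Kassabov, S. H. Strogatz and A. Townsend, Sufficiently dense Kuramoto networks are globally synchronizing, \emph{Chaos} 31 (2021) 073135.
\bibitem{Ku} Y. Kuramoto, Self-entrainment of a population of coupled non-linear oscillators, \emph{Lecture Notes in Phys.} 39 (1975) 420--422.
\bibitem{LZ} S. Lepsveridze and S. Zhang, Graphs with connectivity $3/4-\eps$ are globally synchronizing, arXiv:2608.20010.
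\bibitem{LXB} S. Ling, R. Xu and A. S. Bandeira, On the landscape of synchronization networks: A perspective from nonconvex optimization, \emph{SIAM J. Optim.} 29 (2019) 1879--1907.
\bibitem{LS} J. Lu and S. Steinerberger, Synchronization of Kuramoto oscillators in dense networks, \emph{Nonlinearity} 33 (2020) 5905--5918.
\bibitem{Mu} J. S. Muldowney, Compound matrices and ordinary differential equations, \emph{Rocky Mountain J. Math.} 20 (1990) 857--872.
\bibitem{OK1} K. P. O'Keeffe, Beyond 11/16: dense Kuramoto networks that resist synchrony, arXiv:2610.21271.
\bibitem{OK2} K. P. O'Keeffe, Below 3/4: the critical connectivity of Kuramoto networks is at most 0.717, arXiv:2611.40684.
\bibitem{Sh} M. Shub, \emph{Global Stability of Dynamical Systems} (Springer, 1987).
\bibitem{SWD} W. Sun, Y.-Q. Wang and J.-G. Dong, Existence and stability of dancing equilibria in asymmetric Kuramoto networks, arXiv:2608.29630.
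\bibitem{Ta} R. Taylor, There is no non-zero stable fixed point for dense networks in the homogeneous Kuramoto model, \emph{J. Phys. A} 45 (2012) 055102.
\bibitem{TSS} A. Townsend, M. Stillman and S. H. Strogatz, Dense networks that do not synchronize and sparse ones that do, \emph{Chaos} 30 (2020) 083142.
\bibitem{WSG} D. A. Wiley, S. H. Strogatz and M. Girvan, The size of the sync basin, \emph{Chaos} 16 (2006) 015103.
\end{thebibliography}

\end{document}
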